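# Natural absence of flavor changing neutral currents in standard-like orbifold models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine when the flavor changing neutral current constraints on the first two generations disappear in standard-like orbifold models with dilaton and moduli supersymmetry breaking. The modular weights are arbitrary, and the Yukawa matrices are arbitrary holomorphic functions of the moduli with the periodicity required by duality. In each charged fermion sector we prove a dichotomy. Either the first or the second flavor carries its own $U(1)$ symmetry, and all mass insertions between the two vanish, or the chirality flipping insertions between them are non-zero in almost every vacuum. The proof combines holomorphy with the Galois group of the cubic equation for the fermion masses. It follows that the $\mu\to e\gamma$ insertions cannot vanish identically when the leptons form a modular triplet of $A_5$ or $PSL(2,7)$. Removing both the $K$ and the $D$ meson insertions forces an entry of the Cabibbo block to be moduli independent. We also classify the quark sectors with no flavor changing soft terms, and bound the insertions from below by the moduli derivative of the Cabibbo angle.

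## 1. Introduction

In orbifold compactifications, target space duality assigns modular weights to the matter fields and makes the Yukawa couplings modular forms [1]. When supersymmetry is broken by the auxiliary fields of the dilaton and moduli, these data fix the soft terms as functions of the gravitino mass $m_g$ and the goldstino angle $\theta$ [2,3]. The soft terms need not be diagonal in the fermion mass basis, so they are constrained by flavor changing neutral currents (FCNC).

Brax and Chemtob [4] studied these constraints numerically. They took one Yukawa texture and several assignments of weights, and neglected the moduli derivatives of the Yukawa couplings. They found that the decisive bounds involve the first two generations. These bounds keep $\theta$ away from the moduli dominated limit and restrict the non-universality of the weights to about two units. They left open whether the scalar mass and Yukawa matrices of an orbifold can be aligned without a horizontal symmetry.

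Later work widened the analysis. Louis and Nir [5] estimated string loop effects. Abel, Khalil and Lebedev [6] showed that the neglected derivatives generically make the trilinear couplings non-universal. Chankowski, Lebedev and Pokorski [7] classified the sources of flavor violation and evaluated them on representative textures. In modular flavor models, $\mu\to e\gamma$ was computed for two $A_4$ examples in ref. [8], and the trilinear couplings were written as modular covariant derivatives in ref. [9]. Several *sufficient* conditions for suppressing FCNC are known, including dilaton dominance [2,3], abelian horizontal symmetries [10] and Conlon's factorization of the moduli space [11]. We know of no necessary condition valid for all Yukawa matrices.

Our goal is to give a necessary and sufficient condition. Following Glashow and Weinberg [12], we call the absence of a transition *natural* if it needs no tuning of parameters. Here the parameters are the vacuum values of the moduli and of their auxiliary fields. We prove that the chirality flipping $1\leftrightarrow2$ transitions are naturally absent if and only if flavor 1 or flavor 2 has a $U(1)$ symmetry of its own. Nothing is assumed about the scalar masses or about the transitions involving the third generation. For exact natural alignment, the question of ref. [4] therefore has a negative answer.

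Section 2 sets up the soft terms and proves three lemmas. Section 3 proves the main theorem, examines its limits, and applies it to leptons and quarks. Section 4 contains our conclusions.

## 2. Duality symmetry and flavor structure of the soft terms

### 2.1 σ-model data and mass insertions

We treat one sector at a time (charged leptons, down quarks or up quarks), with doublets $L_i$, singlets $E_j$ and Higgs field $H$. The moduli $T=(T_1,\dots,T_p)$ range over the product $\mathbb D$ of half planes ${\rm Re}\,T_\alpha>0$, and $t_\alpha=T_\alpha+\bar T_\alpha$. The overall modulus case is $p=1$. The relevant terms are

$$K=L^TZ_LL^*+E^\dagger Z_RE,\qquad W=H\,L^TY(T)E. \tag{1}$$

We make three assumptions.

**(H1)** The metrics have the orbifold form $Z_L=t^l\equiv\prod_\alpha t_\alpha^{\,l^\alpha}$ and $Z_R=t^r$. Here $l^\alpha,r^\alpha$ are diagonal matrices of rational modular weights.

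**(H2)** The $3\times3$ matrix $Y$ is holomorphic on $\mathbb D$, independent of the dilaton, and periodic under each shift $T_\alpha\to T_\alpha+in_0$, for some integer $n_0>0$.

**(H3)** On a small ball $O\subset\mathbb D$ the three fermion masses are non-zero and distinct. We label them in increasing order.

Duality implies the periodicity in (H2) whenever $T_\alpha\to T_\alpha+i$ acts with finite order on the matter fields. Constant matrices are also included. Any other fields entering $Y$ are held fixed and have no auxiliary components. We keep general metrics in the formulas, because some results do not need (H1).

The super-CKM basis is given by real-analytic matrices $B_L,B_R$ on $O$ such that

$$Z_L=B_LB_L^\dagger,\quad Z_R=B_R^\dagger B_R,\quad Y=B_LMB_R,\quad M={\rm diag}(y_1,y_2,y_3). \tag{2}$$

The fermion masses $m_i$ equal the $y_i>0$ up to a common factor. For each modulus, with the index $\alpha$ suppressed and $\partial=\partial/\partial T_\alpha$, define

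$$\nabla Y=\partial Y-\partial Z_LZ_L^{-1}Y-YZ_R^{-1}\partial Z_R,\qquad N=B_L^{-1}(\nabla Y)B_R^{-1},$$

$$C^L=-B_L^{-1}\bar\partial(\partial Z_LZ_L^{-1})B_L,\qquad C^R=-B_R\,\bar\partial(Z_R^{-1}\partial Z_R)B_R^{-1}. \tag{3}$$

The matrices $C^{L}$ and $C^R$ are hermitian. Under (H1) we have $B_L=t^{l/2}U_L$ and $B_R=U_R^\dagger t^{r/2}$, where $U_L,U_R$ are unitary with columns $u_i,v_i$. Then

$$C^{L\alpha}_{ij}=u_i^\dagger l^\alpha u_j/t_\alpha^2,\qquad C^{R\alpha}_{ij}=v_i^\dagger r^\alpha v_j/t_\alpha^2. \tag{4}$$

The supergravity soft terms [2,3] give the following mass insertions at the string scale, for $i\ne j$ and up to conventions of phase and complex conjugation:

$$\tilde m^2(\delta_{LR})_{ij}={m_j\over y_j}\sum_\alpha F^\alpha N^\alpha_{ij},\qquad \tilde m^2(\delta_{LL,RR})_{ij}=\sum_\alpha|F^\alpha|^2C^{L\alpha,R\alpha}_{ij}. \tag{5}$$

Here $\tilde m$ is an average scalar mass. The dilaton, the Higgs metric and the $\mu$-term contribute only to diagonal entries. For a general metric the first formula still holds, and the second holds when $p=1$.

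The $F^\alpha$ range over an open set, since the dilaton auxiliary field can be adjusted to cancel the cosmological constant. "Almost every vacuum" refers to Lebesgue measure on the pairs $(T,F)$.

**Definition.** Flavor $a$ *splits off* if there are constant rank one orthogonal projectors $\pi_L,\pi_R$ such that

$$[\pi_L,l^\alpha]=[\pi_R,r^\alpha]=0,\qquad \pi_LY(T)=Y(T)\pi_R\quad\text{for all }\alpha\text{ and }T, \tag{6}$$

and $\pi_L=u_au_a^\dagger$ on $O$.

Equation (6) says that $L^T\to L^Te^{i\chi\pi_L}$, $E\to e^{-i\chi\pi_R}E$ is a horizontal $U(1)$ symmetry of eq. (1). It implies that rows and columns $a$ of $N$, $C^L$ and $C^R$ vanish off the diagonal. Any $\pi_L$ obeying eq. (6) commutes with $U_LM^2U_L^\dagger$, so by (H3) it equals one of the $u_au_a^\dagger$.

### 2.2 Holomorphy relations

Introduce the connections $\Omega^L=B_L^{-1}\bar\partial B_L$ and $\Omega^R=-(\bar\partial B_R)B_R^{-1}$. Substituting eq. (2) into $\bar\partial Y=0$ and into eq. (3) gives, for any metric,

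$$\bar\partial M=-\Omega^LM+M\Omega^R,\qquad N=\partial M-\Omega^{L\dagger}M+M\Omega^{R\dagger}, \tag{7}$$

$$\bar\partial N=-\Omega^LN+N\Omega^R+C^LM+MC^R. \tag{8}$$

The off-diagonal entries of eq. (7) are solved by

$$\Omega^L_{ij}={y_i\,\overline{N_{ji}}\over y_j^2-y_i^2},\qquad \Omega^R_{ij}={y_j\,\overline{N_{ji}}\over y_j^2-y_i^2},\qquad i\neq j. \tag{9}$$

**Lemma 1.** *Fix $a$, and suppose $N^\alpha_{ab}=N^\alpha_{ba}=0$ on $O$ for all $\alpha$ and all $b\ne a$. Then, for any metric, $C^{L\alpha}_{ab}=C^{R\alpha}_{ab}=0$ for $b\neq a$. Under (H1), flavor $a$ splits off.*

*Proof.* By eq. (9), rows and columns $a$ of $\Omega^{L}$ and $\Omega^R$ vanish off the diagonal. The $(a,b)$ entry of eq. (8) and the conjugate of its $(b,a)$ entry become

$$y_bC^L_{ab}+y_aC^R_{ab}=0,\qquad y_aC^L_{ab}+y_bC^R_{ab}=0.$$

Since $y_a\ne y_b$, both $C^L_{ab}$ and $C^R_{ab}$ vanish.

Under (H1), eq. (4) then shows that $\pi_L=u_au_a^\dagger$ and $\pi_R=v_av_a^\dagger$ commute with the weights. Moreover,

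$$\Omega^L=U_L^\dagger\bar\partial U_L+tC^L/2,\qquad \Omega^R=U_R^\dagger\bar\partial U_R-tC^R/2.$$

So rows and columns $a$ of $U_{L,R}^\dagger\bar\partial U_{L,R}$ vanish off the diagonal, which means $\bar\partial\pi_{L,R}=0$ for every modulus. A hermitian holomorphic matrix is constant. Finally, $\pi_LY=Y\pi_R$ holds on $O$ by eq. (2), and hence on $\mathbb D$. ∎

Ref. [7] noted that flavor violation might cancel in the trilinear couplings and survive in the scalar masses. Lemma 1 shows that, for one modulus, this cannot happen on an open set.

### 2.3 Galois group of the fermion masses

Let $\mathbb F$ be the field of quotients of holomorphic functions on $\mathbb D$ having the periods $in_0$. Choose an integer $\nu>0$ that clears the denominators of the weights, and put $s_\alpha=t_\alpha^{1/\nu}$. Consider the ring

$$R=\mathbb F\otimes_{\mathbb C}\mathbb F\otimes_{\mathbb C}\mathbb C[s^{\pm1}].$$

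Its elements are finite sums of terms $g(T)h(\bar T)s^\kappa$, with $\kappa\in\mathbb Z^p$.

**Lemma 2.** *An element of $R$ that vanishes as a function on $O$ is zero. Identities in $R$ therefore remain true when $T$, $\bar T$ and $s$ are treated as independent variables.*

*Proof.* Clear denominators and write the element as $\sum_\kappa f_\kappa(T,\bar T)s^\kappa$. By analytic continuation,

$$\sum_\kappa f_\kappa(T,T')\,(T+T')^{\kappa/\nu}=0\quad\text{on }\mathbb D\times\mathbb D.$$

Shift each $T_\alpha$ by multiples of $in_0$ at fixed $T'$. The $f_\kappa$ do not change, while the $(T_\alpha+T'_\alpha)^{1/\nu}$ independently take infinitely many values. Hence every $f_\kappa$ vanishes. Finally, a relation $\sum_b g_b(T)h_b(T')=0$ with linearly independent $g_b$ forces all $h_b=0$. ∎

Thus $R$ is a domain. Its fraction field $\mathbb K$ lies in the field of quotients of real-analytic functions on $O$. The matrix

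$${\cal H}=YZ_R^{-1}Y^\dagger Z_L^{-1}=B_LM^2B_L^{-1} \tag{10}$$

has entries in $R$ and eigenvalues $\lambda_i=y_i^2$. Let $G\subset S_3$ be the Galois group of $\mathbb K(\lambda_1,\lambda_2,\lambda_3)$ over $\mathbb K$. Galois groups of characteristic polynomials were used for a different purpose, to distinguish phases of gauge theories, in ref. [13].

Each $\sigma\in G$ maps the spectral projector $\Pi_i=\prod_{j\ne i}({\cal H}-\lambda_j)/(\lambda_i-\lambda_j)$ to $\Pi_{\sigma(i)}$. Hence, for any matrix $X$ with entries in $\mathbb K$,

$$\Pi_iX\Pi_j=0\quad\Longrightarrow\quad\Pi_{\sigma(i)}X\Pi_{\sigma(j)}=0. \tag{11}$$

All three kinds of insertion are encoded in such matrices:

$$(\nabla_\alpha Y)Z_R^{-1}Y^\dagger Z_L^{-1}=B_LN^\alpha MB_L^{-1},\qquad l^\alpha=t_\alpha^2B_LC^{L\alpha}B_L^{-1},$$

$$Yr^\alpha Z_R^{-1}Y^\dagger Z_L^{-1}=t_\alpha^2B_LMC^{R\alpha}MB_L^{-1}. \tag{12}$$

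Therefore *the set of identically vanishing entries of each of $N^\alpha$, $C^{L\alpha}$, $C^{R\alpha}$ is invariant under $G$.*

### 2.4 Rational masses

It remains to understand what happens when $G$ fixes a mass. We use Rosenlicht's unit theorem, in the form stated by Jaffe [14]: if $A_1,A_2$ are reduced algebras over $\mathbb C$ with connected spectra, then every unit of $A_1\otimes A_2$ is a product of units $a_1\otimes a_2$.

**Lemma 3.** *Let $k=1$ or $k=3$. If $\lambda_k\in\mathbb K$, then flavor $k$ splits off.*

*Proof.* We proceed in three steps.

*(i) The mass factorizes.* Choose finitely generated subalgebras $A_1,A_2\subset\mathbb F$ such that $A=A_1\otimes A_2\otimes\mathbb C[s^{\pm1}]$ contains the entries of $\cal H$, the inverse of $\det{\cal H}$, and a numerator and denominator of $\lambda_k$. This is possible because $\det{\cal H}$ is $|\det Y|^2$ times a monomial in $s$.

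After inverting one more element in each of $A_1$ and $A_2$, both are smooth. The domain $A$ is then smooth, hence integrally closed. Since $\lambda_k$ is a root of the monic characteristic polynomial of $\cal H$, it lies in $A$. It divides $\det{\cal H}$, so it is a unit. Applying the unit theorem twice gives

$$\lambda_k=g(T)\,h(\bar T)\,s^\kappa. \tag{13}$$

*(ii) The singular vectors are constant.* Introduce independent variables $w\in\mathbb C^p$ and the holomorphic matrix

$${\cal M}(T,w)=e^{-w\cdot l/2}\,Y(T)\,e^{-w\cdot r/2}.$$

Its squared singular values are the eigenvalues of $\cal H$ with $t_\alpha$ replaced by $e^{{\rm Re}\,w_\alpha}$. By Lemma 2, the right side of eq. (13) is one of them for independent $T$ and $w$.

Pick $T_0\in O$ where $g$ and $h$ are finite and non-zero, and set $z_0=(T_0,\log t(T_0))$. Near $z_0$ this eigenvalue is positive and is still the $k$-th one. It equals its own modulus, so the $k$-th singular value is $|\phi(T,w)|$, where

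$$\phi^2=g(T)\,\overline{h(\bar T)}\,e^{\kappa\cdot w/\nu}$$

is holomorphic and non-zero. Write $u=u_k(T_0)$ and $v=v_k(T_0)$.

For $k=3$, the matrix ${\cal M}/\phi$ has norm one. The holomorphic function $u^\dagger{\cal M}v/\phi$ has modulus at most one and reaches this value at $z_0$. It is therefore constant, and we absorb the constant into $\phi$. Equality in the Cauchy–Schwarz inequality gives, near $z_0$,

$${\cal M}v=\phi\,u,\qquad u^\dagger{\cal M}=\phi\,v^\dagger. \tag{14}$$

This step is the known maximum principle for matrix functions [15]. For $k=1$, the same argument applied to $\phi{\cal M}^{-1}$ gives eq. (14) again.

*(iii) The singular vectors have definite weights.* Differentiate eq. (14) with respect to $w_\alpha$ at $z_0$. Then $(l^\alpha{\cal M}+{\cal M}r^\alpha)v\propto u$ and $u^\dagger(l^\alpha{\cal M}+{\cal M}r^\alpha)\propto v^\dagger$. For $j\ne k$, the components of these relations are

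$$y_kC^{L\alpha}_{jk}+y_jC^{R\alpha}_{jk}=0,\qquad y_jC^{L\alpha}_{jk}+y_kC^{R\alpha}_{jk}=0.$$

Both entries vanish, so $u$ and $v$ are eigenvectors of all the $l^\alpha$ and all the $r^\alpha$, respectively. Equation (14) now gives $uu^\dagger Y=Yvv^\dagger$ near $T_0$, and hence on $\mathbb D$. ∎

## 3. Results and discussion

### 3.1 The dichotomy

**Theorem 1.** *Assume (H1)–(H3), and let $\{i,j\}=\{1,2\}$ or $\{2,3\}$.*

*(A) The following statements are equivalent.*

- *(a) $(\delta_{LR})_{ij}=(\delta_{LR})_{ji}=0$ on a set of vacua of positive measure.*
- *(b) Flavor $i$ or flavor $j$ splits off.*
- *(c) The $LL$, $RR$ and both $LR$ insertions between $i$ and $j$ vanish for all $T\in O$ and all $F$.*

*(B) The insertion $(\delta_{LL})_{ij}$ vanishes on a set of positive measure if and only if $u_i$ or $u_j$ is, throughout $O$, a common eigenvector of the $l^\alpha$. The same holds for $\delta_{RR}$, with $v_i,v_j$ and $r^\alpha$.*

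*Proof.* By eq. (5), a vanishing of positive measure is a vanishing of a real-analytic function of $(T,F)$, and so holds identically. It then holds for each $\alpha$ separately. Let $X^\alpha$ stand for $N^\alpha$, $C^{L\alpha}$ or $C^{R\alpha}$, according to the case. We have $X^\alpha_{ij}=X^\alpha_{ji}=0$ on $O$, using hermiticity in case (B).

Let $k$ be the remaining flavor, so that $k=3$ or $k=1$. We claim that, for one $a\in\{i,j\}$, row and column $a$ of every $X^\alpha$ vanish off the diagonal.

Suppose first that some $\sigma\in G$ moves $k$. Then $\sigma$ maps the pair $\{i,j\}$ to a pair $\{a,k\}$ with $a\in\{i,j\}$. By eq. (11), $X^\alpha_{ak}=X^\alpha_{ka}=0$, and the claim holds.

Suppose instead that $G$ fixes $k$. Then $\lambda_k\in\mathbb K$, and flavor $k$ splits off by Lemma 3. Row and column $k$ vanish off the diagonal, so every $X^\alpha$ is diagonal and the claim holds again.

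For $X=N$, Lemma 1 now gives (a) ⇒ (b). The implications (b) ⇒ (c) ⇒ (a) are immediate. For $X=C^{L}$ or $C^R$, the claim is statement (B), by eq. (4), and its converse is immediate. ∎

In particular, a natural zero is never isolated. If a $1\leftrightarrow2$ insertion of any of the three kinds is naturally absent, then so is the $1\leftrightarrow3$ or the $2\leftrightarrow3$ insertion of the same kind.

### 3.2 Limits of the theorem

Two examples show that the hypotheses of part (A) are needed. In both, the weights are universal and $z=e^{-2\pi T}$. The off-diagonal $N_{ij}$ are then proportional to $u_i^\dagger(\partial Y)v_j$.

*One chirality is not enough.* For non-zero constants $b,c$, take

$$Y=\begin{pmatrix}1&0&z\\0&1&b\\0&0&c\end{pmatrix}.$$

The vector $(\bar b,-\bar z,0)^T$ is fixed by $Y$ and by $Y^\dagger$. The other two squared singular values satisfy $(1-\lambda)(1-\lambda')=-|z|^2-|b|^2<0$. So this vector belongs to the middle flavor. It is annihilated by $\partial Y$, which gives $N_{12}\equiv0$.

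On the orthogonal plane, $Y^\dagger Y$ mixes $(z,b,0)^T$ with $(0,0,1)^T$, so the third component $(v_1)_3$ is non-zero. Hence $N_{21}\propto b\,(\partial z)(v_1)_3\neq0$, and neither light flavor splits off.

*The pair $\{1,3\}$ is different.* Take $Y=e^{zJ}$, where $J$ is the spin one raising operator. This is the spin one image of an $SL(2,\mathbb C)$ matrix. Its singular values therefore have the form $\omega^{-1},1,\omega$, and the $u_i$ form an $SU(2)$-rotated weight basis.

The matrix $(\partial Y)Y^{-1}=(\partial z)J$ cannot change the spin projection by two units, so $N_{13}\equiv N_{31}\equiv0$. No flavor splits off, because only multiples of the identity commute with both $J$ and $J^\dagger$.

### 3.3 Tuned zeros and off-diagonal metrics

Let $(i,j,k)$ now be any ordering of the flavors, and allow any real-analytic metric. For a given modulus, put

$$P=N_{ik}\overline{N_{jk}},\qquad Q=\overline{N_{ki}}N_{kj},\qquad \Delta_a=y_k^2-y_a^2.$$

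At a point where $N_{ij}=N_{ji}=0$, eqs. (8) and (9) give

$$\bar\partial N_{ij}=y_j\Big(C^L_{ij}-{P\over\Delta_j}\Big)+y_i\Big(C^R_{ij}-{Q\over\Delta_i}\Big),$$

$$\overline{\bar\partial N_{ji}}=y_i\Big(C^L_{ij}-{P\over\Delta_i}\Big)+y_j\Big(C^R_{ij}-{Q\over\Delta_j}\Big). \tag{15}$$

The other insertions thus fix the antiholomorphic derivative at a tuned zero. These relations also extend the dichotomy.

**Theorem 2.** *Assume (H2), (H3) and $y_k^2\not\equiv y_iy_j$; the last condition is automatic unless $k=2$. Suppose that the $LL$, $RR$ and both $LR$ insertions between $i$ and $j$ vanish identically.*

- *(i) For $p=1$ and any real-analytic metrics, $N_{ik}N_{jk}\equiv0$ and $N_{ki}N_{kj}\equiv0$.*
- *(ii) Suppose further that the entries of $Z_{L,R}$ lie in $\mathbb K$ and that the $\lambda_a$ do not all lie in $\mathbb K$. Then flavor $i$ or flavor $j$ has no flavor changing insertion at all.*
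- *(iii) Under (H1), for any $p$, flavor $i$ or flavor $j$ splits off.*

*Proof.* For each modulus, eq. (15) becomes a homogeneous linear system for $P$ and $Q$. Its determinant is

$${y_j^2\over\Delta_j^2}-{y_i^2\over\Delta_i^2}={(y_j^2-y_i^2)(y_k^4-y_i^2y_j^2)\over\Delta_i^2\Delta_j^2}\not\equiv0.$$

Thus $P\equiv Q\equiv0$, which proves (i).

If the metrics have entries in $\mathbb K$, so do $\cal H$ and the first matrix in eq. (12), because $\mathbb K$ is closed under differentiation. The zeros of $N$ are then invariant under $G$. If $G$ moves $k$, we argue as in Theorem 1.

If $G$ consists of the identity and the transposition $(ij)$, analyticity makes one factor of $P$ vanish identically, and the transposition makes the other vanish too. The same applies to $Q$, so $N$ is diagonal. In both cases Lemma 1 completes the argument.

The only remaining possibility is that $G$ is trivial, which is excluded in (ii). In (iii) it implies, by Lemma 3, that flavors 1 and 3 both split off. ∎

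Part (ii) covers the off-diagonal metrics that arise when the light fields are combinations of string modes with coefficients in $\mathbb F$. Part (iii) shows that the mass relation $m_2^2=m_1m_3$ of the spin one example is forced. It holds in every exception with universal weights.

### 3.4 Leptons

Suppose that the electron or the muon splits off. Its $U(1)$ is then a symmetry of the whole perturbative Lagrangian of the minimal supersymmetric standard model, including the soft terms. Neglecting neutrino masses, $\mu\to e\gamma$, $\mu\to3e$ and $\mu$–$e$ conversion vanish to all orders.

If neither splits off, the other insertions and the renormalization group running cannot naturally cancel the trilinear contribution. To see this, put $A=\sum_\alpha F^\alpha N^\alpha$ and expand the dipole amplitudes about the dilaton limit $F^\alpha=0$. All three lepton numbers are conserved in that limit, and the non-universal scalar masses are of second order in $F$. The lepton number charges allow only

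$${\cal A}_{12}=c\,A_{12}+c'\,\overline{A_{21}}+O(|F|^2),$$

and a similar form for ${\cal A}_{21}$. At leading order, $c$ is the bino loop, which is non-zero for non-zero bino mass [8].

Since $F$ and $\bar F$ are independent, Theorem 1 shows that for almost every $T$ the two amplitudes are not both identically zero in $F$. They can then vanish together only on a null set, within the connected domain about the dilaton limit where they are analytic.

Duality can forbid the splitting altogether.

**Corollary 1.** *Let $p=1$. Suppose the lepton doublets, or the singlets, form an irreducible modular triplet whose projective image is $A_5$ or $PSL(2,7)$. Then, for every modular covariant $Y$ obeying (H2) and (H3), the $LR$ insertions between $e$ and $\mu$ are not both zero in almost every vacuum. The same holds between $\mu$ and $\tau$.*

*Proof.* Take the doublets to be the triplet; the singlet case is symmetric. A modular transformation conjugates $U_LM^2U_L^\dagger$ by the unitary triplet matrix and rescales it.

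If a flavor splits off, this matrix has an eigenline that is independent of $T$. The modular images of that line have the same property. There are at most three such lines, by (H3). Irreducibility then requires exactly three, permuted transitively.

A non-abelian simple group has no transitive action on three objects. So no flavor splits off, and Theorem 1 applies. ∎

### 3.5 Quarks

The up and down sectors share the doublet metric. Their mixing matrix is $V=(B^u_L)^{-1}B^d_L$, with $V_{ab}=u_a^{u\dagger}u^d_b$. We assume that no entry of $V$ vanishes on $O$, as is the case experimentally. The complementarity of the $K$ and $D$ constraints on doublets is familiar [16]. Here it takes an exact three generation form.

**Corollary 2.**

- *(i) If $(\delta_{LL})_{12}$ is naturally absent in both sectors, two of the three doublets have identical modular weights.*
- *(ii) If the $1\leftrightarrow2$ $LR$ insertions are naturally absent in both sectors, the same conclusion holds. In addition, one of $|V_{ud}|,|V_{us}|,|V_{cd}|,|V_{cs}|$ is independent of the moduli.*
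- *(iii) All off-diagonal $LR$ insertions are naturally absent in both sectors if and only if there are constant bases in which the doublet weights are universal, the singlet weights are diagonal, and*

$$Y^u={\rm diag}\,(f_i(T)),\qquad Y^d=V_0\,{\rm diag}\,(f'_i(T)), \tag{16}$$

*with $V_0$ a constant unitary matrix. All $LL$ and $RR$ insertions then vanish as well.*

*Proof.* For (i), Theorem 1(B) gives common eigenvectors $u^u_a$ and $u^d_b$ of the $l^\alpha$, with $a,b\in\{1,2\}$. They are neither orthogonal nor parallel, so they span a plane of equal weights.

For (ii), Theorem 1(A) makes the two corresponding projectors constant as well. Hence $|V_{ab}|$ is constant.

For (iii), all six flavors split off by Lemma 1. The $l^\alpha$ then have two eigenbases with no zero overlap, so they are multiples of the identity. Equation (16) follows on using the constant singular vectors as bases. The converse follows from eq. (3). ∎

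Part (iii) is a converse to the sufficient conditions of ref. [11], with the singlet sectors left free. It also shows that the CKM phase cannot depend on these moduli. Cases II-b and III-a of ref. [4] have three distinct doublet weights. By (i), no choice of $Y(T)$ aligns them naturally in both the $K$ and the $D$ systems.

Part (ii) has a quantitative counterpart, valid at each point and for any metric. From the definition of $V$,

$$\bar\partial V=V\Omega^d-\Omega^uV,\qquad \bar\partial V^\dagger=V^\dagger\Omega^u-\Omega^dV^\dagger,$$

where $\Omega^{u,d}$ are the left connections of the two sectors. Their diagonal entries cancel in $\bar\partial|V_{us}|^2$. Contracting with $\bar F^\alpha$, and bounding the remaining terms with eqs. (9) and (5), gives

$$|V_{ud}|\epsilon^d_{12}+|V_{cs}|\epsilon^u_{12}+|V_{ub}|\epsilon^d_{23}+|V_{ts}|\epsilon^u_{13}\ \ge\ 2\Big|\sum_\alpha F^\alpha\partial_\alpha|V_{us}|\Big|, \tag{17}$$

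where

$$\epsilon_{ij}=\tilde m^2\,{m_j|(\delta_{LR})_{ij}|+m_i|(\delta_{LR})_{ji}|\over|m_i^2-m_j^2|}.$$

For the overall modulus, $|F|=m_gt|\cos\theta|$. Suppose that the Cabibbo angle is an instanton factor, $|V_{us}|=e^{-\gamma\,{\rm Re}T}$, with value $0.225$ in the vacuum. The right side of eq. (17) is then

$$2|V_{us}|\log(1/|V_{us}|)\,m_g|\cos\theta|\simeq0.67\,m_g|\cos\theta|.$$

This turns the generic expectation of ref. [6] into a lower bound that no texture or choice of phases can evade.

### 3.6 Modular weights assignments

We can now compare with the restriction on the weights found in ref. [4]. Take the overall modulus and keep only gauge interactions in the scale evolution. The off-diagonal trilinear couplings then run like the Yukawa couplings. An experimental limit $\delta_{\max}$ on the $1\leftrightarrow2$ $LR$ insertions becomes

$$|\cos\theta|\le{\delta_{\max}\,\tilde m^2\over m_g\,m_2\,\rho},\qquad \rho={t\over y_2}\max(|N_{12}|,|N_{21}|), \tag{18}$$

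with $m_2$ and $\tilde m$ evaluated at low energy. By Theorem 1, $\rho>0$ for almost every $T$ unless a light flavor splits off. This is true even when the weights are universal.

Conversely, eq. (16) allows any spread of singlet weights. It is made modular covariant by choosing

$$f_i=c_i\prod_\alpha\eta(T_\alpha)^{2k_i^\alpha},\qquad k_i^\alpha=-1-l^\alpha-r_i^\alpha-n_H^\alpha,$$

and similarly for $f_i'$. Here $n_H^\alpha$ is the Higgs weight, and the multiplier of $\eta$ is absorbed into the transformation of the singlets. The constants $c_i$, $c_i'$ and $V_0$ fit any masses and mixings. For leptons, a diagonal $Y$ of the same form allows any weights for both chiralities.

All string scale insertions vanish in these effective theories for every $\theta$, although the scalar masses must still be non-tachyonic. We do not claim that they descend from a particular string vacuum.

The two unit rule of ref. [4] is therefore a property of the texture studied there. In general, a small spread of weights is neither necessary nor sufficient for the $1\leftrightarrow2$ insertions to vanish. The exact criterion is eq. (6).

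## 4. Conclusions and outlook

For arbitrary modular weights and arbitrary moduli dependent Yukawa matrices, the chirality flipping transitions between the first two generations are naturally absent only when one of them carries a horizontal $U(1)$. For leptons, this means conservation of electron or muon number, which triplets of $A_5$ or $PSL(2,7)$ cannot provide. For quarks, it requires two equal doublet weights and a moduli independent entry of the Cabibbo block. Three matters lie beyond these results.

*(i) Size of the insertions.* Theorem 1 distinguishes zero from non-zero. It excludes neither approximate alignment nor a stabilization mechanism that selects a special vacuum. Equations (15), (17) and (18) are the quantitative statements we have obtained. We have not repeated the numerical analysis of ref. [4].

*(ii) General Kähler metrics.* Theorem 2 needs all four insertions to vanish. It also leaves open the off-diagonal metrics for which all three squared masses lie in $\mathbb K$.

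*(iii) Radiative corrections.* The quark results concern the boundary conditions at the string scale. Running regenerates flavor violation through the CKM matrix even in the models of eq. (16). Flavor diagonal CP violating phases require a separate analysis.
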